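\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{format=\normalfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{\textsc{Large Inscribable Arrangements in Rank Three}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A real hyperplane arrangement is inscribable if it is the normal fan of a polytope whose vertices lie on a sphere. We determine all but finitely many combinatorial types of irreducible inscribable arrangements of rank three. They form the two infinite families attached to regular polygons, so for large $n$ there is exactly one type with $n$ planes if $n\not\equiv 3 \pmod 4$, and none otherwise. We show that the inscribable realisations of each type depend on a single parameter, and we find its sharp asymptotic range.

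In particular, the classification that Manecke and Sanyal conjecture for inscribed zonotopes fails infinitely often for inscribed belt polytopes. For zonotopes themselves, it follows that their conjecture has at most finitely many exceptions in rank three.
\end{abstract}
\subjclass[2020]{Primary 52C35; Secondary 52B10, 52B12, 52C30}
\maketitle
\parindent 20pt
\parskip 0pt

\tableofcontents

\section{Introduction}

The problem of deciding which polytopes can be inscribed in a sphere goes back to Steiner, and for combinatorial types in dimension three it was solved by Rivin \cite{Rivin}. Manecke and Sanyal \cite{MS1,MS2} ask instead which \emph{normal fans} belong to inscribed polytopes. For the fan of a hyperplane arrangement this condition is very restrictive, and it ties the problem to reflection groups and to the classification of simplicial arrangements.

A polytope whose normal fan is an arrangement $\cH$ is called a \emph{belt polytope}. Following \cite{MS2}, we call $\cH$ \emph{inscribable} if it has an inscribed belt polytope, and \emph{strongly inscribable} if it has an inscribed zonotope. Here we consider irreducible arrangements in $\R^3$.
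\begin{enumerate}
\item We construct inscribed belt polytopes for every member of the two infinite families of irreducible simplicial arrangements, and we determine asymptotically which realisations admit them.
\item We prove that, up to isometry, every inscribable arrangement with sufficiently many planes lies in one of these two families.
\item We deduce that only finitely many combinatorial types are strongly inscribable.
\end{enumerate}

The closest earlier work is \cite{MS2}. It is proved there that inscribable arrangements are simplicial, and that restrictions of reflection arrangements are strongly inscribable. Conversely, \cite[1.7]{MS2} conjectures that in rank at least three every strongly inscribable arrangement is combinatorially isomorphic to such a restriction. This is verified in \cite[1.5]{MS2} for the Gr\"unbaum--Cuntz catalogue of known simplicial arrangements of rank three. The finiteness in (3) is obtained in \cite[1.6]{MS2} under the hypothesis that this catalogue is complete.

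\subsection{Motivation}\label{motivation}
We begin with the examples. Fix $m\geq 3$ and $\tau>0$, and let $\cP_m(\tau)$ be the arrangement of the following $2m$ planes, which we call \emph{sides} and \emph{mirrors} respectively:
\[
S_j\colon\; z=\tau\bigl(x\cos\tfrac{2\pi j}{m}+y\sin\tfrac{2\pi j}{m}\bigr),
\qquad
R_j\colon\; x\sin\tfrac{\pi j}{m}=y\cos\tfrac{\pi j}{m},
\qquad j\in\Z/m.
\]
In the affine chart $z=\tau$ these are the sides and the axes of symmetry of a regular $m$-gon. When $m$ is even, write $\cP_m^+(\tau)$ for the arrangement obtained by adding the \emph{equator} $z=0$. In Gr\"unbaum's notation \cite{Grunbaum}, the combinatorial types $\cP_m$ and $\cP^+_m$ are $\mathcal{A}(2m,1)$ and $\mathcal{A}(2m+1,1)$.

For large $m$ these arrangements have no inscribed zonotope, by \cite{MS2} or by \ref{obstructions} below. To see why belt polytopes behave differently, suppose that $\tau$ is small, so that the reflections in the sides move points almost vertically. Above a point of the unit circle halfway between two consecutive mirrors, the sides have heights $\tau\cos\frac{(2k-1)\pi}{2m}$ for $1\leq k\leq m$. The identity
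\[
\cos\tfrac{(k-1)\pi}{m}+\cos\tfrac{k\pi}{m}=2\cos\tfrac{\pi}{2m}\cos\tfrac{(2k-1)\pi}{2m}
\]
shows that these heights are the midpoints of consecutive terms of a decreasing sequence. Thus a suitable point, reflected in each side in turn, lands in each chamber in turn, and this is exactly what the vertices of an inscribed polytope must do. The issue is whether this persists when $\tau$ is fixed and the number of walls tends to infinity.

\subsection{The Classification}
Our first result is that it does persist, up to the threshold $\tau=1$.

\begin{thm}[=\ref{obstructions}, \ref{existence}]\label{intro existence}
Let $\cH$ be either $\cP_m(\tau)$ or $\cP_m^+(\tau)$.
\begin{enumerate}
\item For fixed $m$, the arrangement $\cH$ is inscribable for all sufficiently small $\tau$.
\item For fixed $\tau<1$, the arrangement $\cH$ is inscribable for all sufficiently large $m$.
\item If $\cH$ is inscribable then $\tau^2\cos\frac{2\pi}{m}<1$. Hence for fixed $\tau>1$, it is inscribable for only finitely many $m$.
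\end{enumerate}
\end{thm}

The proof converts wall crossing into a linear recurrence for the edge lengths. The difficulty in (2) is that some edges are far shorter than others, so a solution has to be controlled quite precisely in order to see that it stays positive.

The following is our main result.

\begin{thm}[=\ref{classification}]\label{intro classification}
There is an integer $N$ such that every irreducible inscribable arrangement of $n\geq N$ planes in $\R^3$ is isometric to $\cP_m(\tau)$ or $\cP_m^+(\tau)$, for some $m$ and $\tau$. Thus for $n\geq N$ there is exactly one such combinatorial type if $n\not\equiv3\pmod 4$, and there is none if $n\equiv 3\pmod 4$.
\end{thm}

To prove this, we show in \ref{few double} that an inscribable arrangement has at most $3n-3$ double lines. This allows us to apply a theorem of Panov and Tahar \cite{PT}, which rests on the structure theorem of Green and Tao \cite{GT}. A rigidity argument then recovers the metric from the combinatorics.

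\subsection{Zonotopes and Reflection Arrangements}
Together, these results show how far apart the two notions of inscribability are.

\begin{cor}[=\ref{consequences}]
For irreducible arrangements of rank three, the following hold.
\begin{enumerate}
\item Infinitely many combinatorial types are inscribable, but are not restrictions of reflection arrangements.
\item Only finitely many combinatorial types are strongly inscribable.
\end{enumerate}
\end{cor}

Part (2) makes the rank three case of \cite[1.6]{MS2} unconditional. We stress that it falls short of the conjecture \cite[1.7]{MS2}. The catalogue is complete up to $27$ planes \cite{Cuntz}, so the conjecture holds in rank three both for $n\leq 27$ and for $n\geq N$. However we give no value for $N$, and the finitely many types in between remain undecided.

\subsection{Conventions}
Unless stated otherwise, an \emph{arrangement} is a finite set of linear planes in Euclidean $\R^3$ whose intersection is $\{0\}$. Chambers are open. An arrangement is \emph{reducible}, or a \emph{near-pencil}, if all but one of its planes share a line. We write $s_H$ for the orthogonal reflection in a plane $H$. For $r\geq2$ we write $t_r$ for the number of lines that lie in exactly $r$ planes, and when $r=2$ we call such a line \emph{double}. Throughout, $\epsilon(\theta):=(\cos\theta,\sin\theta)$.

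\section{Setting and Notation}

In this section we recall how the vertices of an inscribed belt polytope behave under wall crossing, and we describe the chambers of the polygonal arrangements.

\subsection{Tracking Vertices}

\begin{defin}
An \emph{inscription} of an arrangement $\cH$ is a choice of point $x_C\in C$ for each chamber $C$, such that $x_{C'}=s_H(x_C)$ whenever $C$ and $C'$ are adjacent across $H$.
\end{defin}

The following is the `reflection game' of \cite[\S2]{MS1}. We include the short proof.

\begin{lemma}\label{tracking}
The belt polytopes of $\cH$ that are inscribed in a sphere centred at the origin are precisely the convex hulls of the inscriptions of $\cH$. The vertex with normal cone $\overline{C}$ is $x_C$.
\end{lemma}
\begin{proof}
Given such a polytope, let $x_C$ be the vertex with normal cone $\overline{C}$. All vertices have the same norm, so $x_C$ is the only vertex at which $\ip{x_C}{-}$ is maximal, and thus $x_C\in C$. If $C$ and $C'$ are adjacent across $H$, then $x_C-x_{C'}$ is a non-zero vector orthogonal to $H$. Since $|x_C|=|x_{C'}|$, it follows that $x_{C'}=s_H(x_C)$.

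Conversely, the points of an inscription all have the same norm. Let $v\in C$, let $C'\neq C$, and choose a sequence of adjacent chambers from $C$ to $C'$ which crosses no plane twice. Each crossing replaces the current point $x$ by $x-2\ip{x}{\nu}\nu$, where $\nu$ is the unit normal that is positive on $C$. Both $\ip{x}{\nu}$ and $\ip{v}{\nu}$ are positive, so $\ip{v}{x_{C'}}<\ip{v}{x_C}$. Hence $x_C$ is a vertex of the convex hull, and its normal cone contains $\overline{C}$. The cones $\overline{C}$ cover $\R^3$, so they are the normal cones.
\end{proof}

We also require two general facts.

\begin{lemma}\label{basic}
Suppose that $\cH$ is inscribable.
\begin{enumerate}
\item\label{basic 1} $\cH$ is simplicial, that is, every chamber has three walls.
\item\label{basic 2} The two planes through a double line are perpendicular.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is \cite[1.4]{MS2}.\\
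(2) A facet dual to a double line is a parallelogram, with edges orthogonal to the two planes. It is inscribed in a circle, so it is a rectangle.
\end{proof}

\subsection{Chambers of the Polygonal Arrangements}

\begin{setup}\label{setup}
Fix $m\geq3$ and $\tau>0$. Write $\tau=\tan\varphi$ with $0<\varphi<\frac{\pi}{2}$, and set
\[
h:=\tfrac{\pi}{m},\qquad \kappa:=2\sin\varphi,\qquad \sigma_k:=\kappa\sin kh.
\]
Let $\Lambda$ be the open wedge of points $(r\epsilon(\psi),z)$ with $r>0$ and $0<\psi<h$. Its inward unit normals are
\[
a_0:=(0,1,0)\quad\text{and}\quad a_1:=(\sin h,-\cos h,0),
\]
and we read the index of $a_k$ modulo two. For $0\leq k\leq m+1$, put $\theta_k:=kh$ if $k$ is even and $\theta_k:=-(k-1)h$ if $k$ is odd, and define
\[
n_k:=(-\sin\varphi\cdot\epsilon(\theta_k),\,\cos\varphi).
\]
\end{setup}

The reflections in the mirrors generate a dihedral group which preserves $\cP_m(\tau)$ and $\cP^+_m(\tau)$, and which acts simply transitively on the $2m$ wedges cut out by the mirrors. The vectors $n_1,\hdots,n_m$ are the upward unit normals of the $m$ sides. For $0<\psi<h$ we have $(k-1)h<|\psi-\theta_k|<kh$, so inside $\Lambda$ the planes $n_1^\perp,\hdots,n_m^\perp$ are disjoint, and are listed from top to bottom. The chambers of $\cP_m(\tau)$ in $\Lambda$ are therefore
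\[
C_k:=\{v\in\Lambda\mid \ip{v}{n_k}<0<\ip{v}{n_{k+1}}\},\qquad 0\leq k\leq m,
\]
where the first inequality is omitted if $k=0$, and the second if $k=m$. Directly from the definitions, $\ip{n_k}{a_k}=-\sin\varphi\sin kh$, and $n_{k+1}$ is the reflection of $n_k$ in $a_k^\perp$. Thus for $0\leq k\leq m$,
\begin{equation}\label{normals}
n_{k+1}=n_k+\sigma_ka_k,\qquad \ip{n_k}{a_k}=-\tfrac12\sigma_k,\qquad \ip{n_{k+1}}{a_k}=\tfrac12\sigma_k.
\end{equation}
When $m$ is even, the equator cuts $C_{m/2}$ in two and misses the other $C_k$.

\begin{notation}\label{chain}
For $x_0\in\R^3$ and $1\leq k\leq m$, let $x_k$ be the reflection of $x_{k-1}$ in $n_k^\perp$. We call $x_0$ \emph{admissible} if $x_k\in C_k$ for all $0\leq k\leq m$.
\end{notation}

\begin{lemma}\label{one wedge}
If there is an admissible point then $\cP_m(\tau)$ is inscribable, and when $m$ is even so is $\cP_m^+(\tau)$.
\end{lemma}
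\begin{proof}
The dihedral orbits of $x_0,\hdots,x_m$ give one point in each chamber of $\cP_m(\tau)$. The reflection condition holds across sides by construction. It holds across a mirror $R$ because $s_R$ exchanges any two chambers that are adjacent across $R$. Hence \ref{tracking} applies.

Now let $m$ be even. The reflection $\rho$ in the equator preserves $\cP_m(\tau)$ and exchanges $C_k$ with $C_{m-k}$. Admissibility is an open condition, so we may assume that $x_{m/2}$ is not on the equator. Replacing each $x_k$ by $\rho(x_{m-k})$ if necessary, we may assume that $x_{m/2}$ lies above it. The dihedral orbits of
\[
x_0,\hdots,x_{m/2},\,\rho(x_{m/2}),\hdots,\rho(x_0)
\]
then form an inscription of $\cP_m^+(\tau)$.
\end{proof}

\section{On the Inscribability of Polygonal Arrangements}

In this section we prove \ref{intro existence}. We keep the setup of \ref{setup} throughout.

\subsection{The Wall Crossing Recurrence}
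For any $x_0\in\R^3$, with notation as in \ref{chain}, set
\[
u_k:=\ip{x_k}{a_{k+1}}\quad(0\leq k\leq m),\qquad y_k:=\ip{x_{k-1}}{n_k}\quad(1\leq k\leq m).
\]
When $x_0$ is admissible, these are half the lengths of the edges that cross the mirrors and the sides respectively. For $1\leq k\leq m$ let $w_k$ be the column vector $(u_{k-1},u_k,y_k)$, and consider the matrix
\[
M(\sigma):=\begin{pmatrix}0&1&0\\ 1-\sigma^2&0&\sigma(2-\sigma^2)\\ \sigma&0&\sigma^2-1\end{pmatrix}.
\]

\begin{prop}\label{recurrence}
With notation as above, the following statements hold.
\begin{enumerate}
\item\label{recurrence 1} The map $x_0\mapsto w_1$ is a linear isomorphism, and $w_{k+1}=M(\sigma_k)w_k$ for $1\leq k<m$.
\item\label{recurrence 2} The point $x_0$ is admissible if and only if all entries of $w_1,\hdots,w_m$ are positive.
\item\label{recurrence 3} There is a constant $K$, depending only on $\tau$, such that $\|M(\sigma_{l-1})\cdots M(\sigma_k)\|\leq K/h$ whenever $1\leq k\leq l\leq m$.
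\end{enumerate}
\end{prop}
\begin{proof}
(1) Since $x_k=x_{k-1}-2y_kn_k$, it follows from \eqref{normals} that
\begin{equation}\label{other wall}
u_k=\ip{x_{k-1}}{a_{k-1}}-\sigma_{k-1}y_k\qquad\text{and}\qquad \ip{x_k}{a_k}=u_{k-1}+\sigma_ky_k.
\end{equation}
By the first equation $w_k=B_kx_{k-1}$, where $B_k$ is the matrix with rows $a_k$, $a_{k-1}-\sigma_{k-1}n_k$ and $n_k$. This is invertible, as $|\det B_k|=\cos\varphi\sin h$. Combining \eqref{normals} and \eqref{other wall} gives
\begin{align}
y_{k+1}&=\ip{x_k}{n_k+\sigma_ka_k}=\sigma_ku_{k-1}+(\sigma_k^2-1)y_k,\label{y step}\\
u_{k+1}&=\ip{x_k}{a_k}-\sigma_ky_{k+1}=u_{k-1}+\sigma_k(y_k-y_{k+1}).\label{u step}
\end{align}
Substituting \eqref{y step} into \eqref{u step} yields the recurrence.\\
(2) Since $\ip{x_k}{n_k}=-y_k$, admissibility says that all $y_k$, all $u_k$ and all $\ip{x_k}{a_k}$ are positive. The last condition follows from the other two: for $k\geq1$ by \eqref{other wall}, and for $k=0$ because $\ip{x_0}{a_0}=u_1$.\\
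(3) The product equals $B_lOB_k^{-1}$, where $O$ is a product of reflections. The entries of every $B_k$ are bounded by $3$, and $\sin h\geq 2h/\pi$, so the claim follows from Cramer's rule.
\end{proof}

\subsection{Obstructions}
Adding $y_k$ to \eqref{y step}, and $u_{k-1}$ to \eqref{u step}, we obtain
\begin{equation}\label{balance}
\sigma_k(u_{k-1}+u_{k+1})=(2-\sigma_k^2)(y_k+y_{k+1}).
\end{equation}
This gives two obstructions. The second recovers the result of \cite{MS2} that the two families contain only finitely many strongly inscribable types.

\begin{prop}\label{obstructions}
Let $\cH$ be either $\cP_m(\tau)$ or $\cP_m^+(\tau)$.
\begin{enumerate}
\item\label{obstructions 1} If $\cH$ is inscribable, then $\tau^2\cos 2h<1$.
\item\label{obstructions 2} Suppose that $m\geq5$ in the first case, and that $m\geq8$ in the second. Then $\cH$ is not strongly inscribable.
\end{enumerate}
\end{prop}
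\begin{proof}
Put $m':=m$ in the first case and $m':=m/2$ in the second. Given an inscription, let $x_0$ be its point in $C_0$. Then $x_0,\hdots,x_{m'}$ all belong to the inscription, and $x_k\in C_k$ for $k\leq m'$. In particular $u_0,\hdots,u_{m'}$ and $y_1,\hdots,y_{m'}$ are positive.\\
(1) Take $k=\lceil m/2\rceil-1$, so that $1\leq k<m'$ and $\sin kh\geq\cos h$. By \eqref{balance} we have $\sigma_k^2<2$, and so $2\sin^2\varphi\cos^2h<1$. As $\sin^2\varphi=\tau^2/(1+\tau^2)$, this is the stated inequality.\\
(2) Here $m'\geq4$. For $1\leq j\leq4$, on the boundary half-plane of $\Lambda$ orthogonal to $a_{j+1}$, the sides $n_j^\perp$ and $n_{j+1}^\perp$ have slopes $\tau\cos(j-1)h>\tau\cos(j+1)h$. When the equator is present the first slope is positive. Hence $a_{j+1}^\perp$ is a wall of the chamber containing $x_j$, and this is also true for $j=0$. The edge crossing this wall has length $2u_j$.

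Parallel edges of a zonotope have equal length. So if the inscription gives a zonotope, then $u_{k-1}=u_{k+1}$ for $k=1,2,3$. By \eqref{u step} we find $y_1=\cdots=y_4$, and then \eqref{balance} for $k=1$ and $k=3$ gives
\[
\frac{2}{\sigma_1}-\sigma_1=\frac{u_2}{y_1}=\frac{2}{\sigma_3}-\sigma_3.
\]
This forces $\sigma_1=\sigma_3$. But $\sin3h-\sin h=2\cos2h\sin h>0$, a contradiction.
\end{proof}

\subsection{Existence}
For large $m$ the matrices $M(\sigma_k)$ vary slowly with $k$, and each has $1$ as a simple eigenvalue. We construct a positive solution by following the corresponding eigenvector, using the standard method of adiabatic expansion. Note that $\tau<1$ if and only if $\kappa^2<2$.

\begin{lemma}\label{expansion}
Fix $\tau<1$, and write $\sigma(t):=\kappa\sin t$. There are smooth maps $v_0,\hdots,v_3\colon[0,\pi]\to\R^3$, independent of $m$, with the following properties.
\begin{enumerate}
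\item\label{expansion 1} The sum $v:=\sum_{j=0}^3h^jv_j$ satisfies $v(t+h)=M(\sigma(t))v(t)+O(h^4)$, uniformly for $0\leq t\leq\pi-h$.
\item\label{expansion 2} $v_0=c\cdot(2-\sigma^2,\,2-\sigma^2,\,\sigma)$ for some smooth positive function $c$.
\item\label{expansion 3} The third entry $g$ of $v_1$ satisfies $g(0)=-\frac12\kappa c(0)$ and $g(\pi)=\frac12\kappa c(\pi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $M$ for $M(\sigma(t))$. Its characteristic polynomial is
\[
(\lambda-1)\bigl(\lambda^2+(2-\sigma^2)\lambda+1\bigr),
\]
so $1$ is a simple eigenvalue, with eigenvector $e:=(2-\sigma^2,2-\sigma^2,\sigma)$. Let $f$ be the left eigenvector with $fe=1$. Then $f$ is smooth in $t$, and $M-1$ is invertible on $\ker f$. Hence for smooth $b$ with $fb=0$, the equation $(M-1)p=b$ has a smooth solution $p$, to which we may add any smooth multiple of $e$.

By Taylor's theorem, \eqref{expansion 1} holds provided that
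\begin{equation}\label{orders}
(M-1)v_j=b_j:=\sum_{i=1}^{j}\frac{1}{i!}\frac{d^iv_{j-i}}{dt^i}
\end{equation}
for $0\leq j\leq3$. Set $v_0:=ce$ where $c(t):=\exp\bigl(-\int_0^tfe'\bigr)$. This gives \eqref{expansion 2}, solves \eqref{orders} for $j=0$, and ensures that $fb_1=c'+cfe'=0$. Inductively, if $fb_j=0$ then we choose a smooth solution $p_j$ of \eqref{orders}, and set $v_j:=p_j+c_je$. The condition $fb_{j+1}=0$ prescribes $c_j'+(fe')c_j$ in terms of smooth functions already chosen. This linear differential equation has a smooth solution $c_j$ on $[0,\pi]$, so the induction continues.

Finally, $\sigma$ vanishes at $t=0$ and $t=\pi$. At these points the third row of \eqref{orders} for $j=1$ reads $-2g=c\sigma'$, which is \eqref{expansion 3}.
\end{proof}

The following is the main result of this section.

\begin{thm}\label{existence}
The arrangement $\cP_m(\tau)$, and for even $m$ also $\cP^+_m(\tau)$, is inscribable in each of the following cases.
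\begin{enumerate}
\item\label{existence 1} $m\geq 3$ is fixed, and $\tau$ is sufficiently small.
\item\label{existence 2} $\tau<1$ is fixed, and $m$ is sufficiently large.
\end{enumerate}
\end{thm}
\begin{proof}
By \ref{one wedge} and \ref{recurrence}, it suffices to find a solution of $w_{k+1}=M(\sigma_k)w_k$ with positive entries.\\
(1) Substituting $y_k=\kappa Y_k$, the equations \eqref{y step} and \eqref{u step} become
\begin{align*}
Y_{k+1}&=u_{k-1}\sin kh+(\kappa^2\sin^2kh-1)Y_k,\\
u_{k+1}&=u_{k-1}+\kappa^2(Y_k-Y_{k+1})\sin kh.
\end{align*}
At $\kappa=0$ these have the positive solution
\[
u_k=1,\qquad Y_k=\frac{\sin(k-\frac12)h}{2\cos\frac12h}.
\]
Keep the same values of $u_0$, $u_1$ and $Y_1$. The solution then depends continuously on $\kappa$, so it remains positive for small $\kappa>0$.\\
(2) All implied constants below depend only on $\tau$. Let $v$ be as in \ref{expansion}, and take the solution with $w_1=v(h)$. By \ref{expansion}\eqref{expansion 1}, the difference $w_k-v(kh)$ is a sum of fewer than $m$ terms, each being a product as in \ref{recurrence}\eqref{recurrence 3} applied to a vector of size $O(h^4)$. Since $m=\pi/h$, it follows that
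\[
w_k=v_0(kh)+hv_1(kh)+O(h^2)
\]
uniformly for $1\leq k\leq m$. The first two entries of $v_0$ are bounded below by a positive constant, as $\kappa^2<2$, so all $u_k$ are positive when $m$ is large.

It remains to consider
\[
y_k=\kappa c(t)\sin t+hg(t)+O(h^2),\qquad t:=kh\in[h,\pi].
\]
By \ref{expansion}\eqref{expansion 3}, there is $0<\delta<\frac{\pi}{2}$, independent of $m$, such that
\[
c(t)\sin t\geq\tfrac34c(0)t\quad\text{and}\quad g(t)\geq-\tfrac58\kappa c(0)\quad\text{on }[0,\delta],
\]
and such that $g(t)\geq\frac14\kappa c(\pi)$ on $[\pi-\delta,\pi]$. If $h\leq t\leq\delta$ then $y_k\geq\frac18\kappa c(0)h+O(h^2)$, and if $t\geq\pi-\delta$ then $y_k\geq\frac14\kappa c(\pi)h+O(h^2)$. In between, $c(t)\sin t$ is bounded below by a positive constant. Hence all $y_k$ are positive when $m$ is large.
\end{proof}

\section{Classification in Rank Three}

In this final section we show that large inscribable arrangements are polygonal, first combinatorially and then up to isometry.

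\subsection{Counting Double Lines}

\begin{prop}\label{few double}
An inscribable arrangement of $n$ planes has at most $3n-3$ double lines.
\end{prop}
\begin{proof}
By \ref{basic}\eqref{basic 1}, the arrangement $\cH$ triangulates the real projective plane, with $\sum_rt_r$ vertices and $\sum_rrt_r$ edges. Euler's formula gives Melchior's identity \cite{Melchior}
\begin{equation}\label{Melchior}
\sum_{r\geq4}(r-3)t_r=t_2-3.
\end{equation}
For $H\in\cH$, let $d(H)$ be the number of double lines in $H$, and let $\mu(H)$ be the number of planes of $\cH$ that contain the line $H^\perp$. By \ref{basic}\eqref{basic 2}, each double line in $H$ is cut out by a plane containing $H^\perp$, and so $d(H)\leq\mu(H)$. The lines $H^\perp$ are pairwise distinct. Hence, using \eqref{Melchior},
\[
2t_2=\sum_{H\in\cH}d(H)\leq3n+\sum_{H\in\cH}\max\{\mu(H)-3,0\}\leq3n+\sum_{r\geq4}(r-3)t_r=3n+t_2-3,
\]
as required.
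\end{proof}

The following is the asymptotic classification of simplicial arrangements, under a linear bound on the number of double lines.

\begin{thm}[{\cite{PT}}]\label{PT theorem}
For every $K>0$ there is an integer $N(K)$ such that every simplicial arrangement of $n\geq N(K)$ planes with $t_2\leq Kn$ is combinatorially isomorphic to a near-pencil, or to some $\cP_m$ or $\cP_m^+$.
\end{thm}

\subsection{Rigidity}
We use the following incidences in $\cP_m$ and $\cP_m^+$, which can be read off from \S\ref{motivation}. The mirrors share a line, which lies in no other plane. For $j\neq k$ the line $S_j\cap S_k$ lies in $R_{j+k}$, and in no third side. The line $S_j\cap R_{2j}$ is double. When present, the equator contains each $S_j\cap S_{j+m/2}$.

The first half of the next proof shows that these types are projectively unique, which is known (see \cite{MS2}). We give the argument since we need the resulting coordinates.

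\begin{prop}\label{rigidity}
Suppose that $m\geq5$, and that $\cH$ is inscribable and combinatorially isomorphic to $\cP_m$, respectively $\cP_m^+$. Then for some $\tau>0$, $\cH$ is isometric to $\cP_m(\tau)$, respectively $\cP_m^+(\tau)$.
\end{prop}
\begin{proof}
Label the planes of $\cH$ as above, and choose orthonormal coordinates in which the mirrors contain the $z$-axis. Then $R_j$ has a normal vector $(d_j,0)$ with $d_j\in\R^2$, and $S_j$ has a normal vector $(-q_j,1)$ with $q_j\in\R^2$. No three $q_j$ are collinear, and $q_j-q_k$ is parallel to $d_{j+k}$ for all $j\neq k$.

Put $e_j:=q_{j+1}-q_j$. Since $q_{j+2}-q_{j-1}$ is parallel to $e_j$, there are scalars $\lambda_j$ with $e_{j-1}+e_{j+1}=\lambda_je_j$. Further
\[
q_{j+2}-q_{j-2}=\lambda_{j-1}e_{j-1}+\lambda_je_j
\]
is parallel to $q_{j+1}-q_{j-1}=e_{j-1}+e_j$, so $\lambda_j$ is independent of $j$. Therefore the linear map $T$ defined by $Te_0=e_1$ and $Te_1=e_2$ has determinant one, and sends $e_j$ to $e_{j+1}$ for all $j$. It is the linear part of an affine map of order $m$ which sends each $q_j$ to $q_{j+1}$, and so it is conjugate to a rotation of order $m$. Thus
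\[
q_j=q+A\epsilon\bigl(\tfrac{2\pi lj}{m}\bigr)
\]
for some $q\in\R^2$, some invertible matrix $A$, and some $l$ coprime to $m$.

By \ref{basic}\eqref{basic 2} the vector $q_j$ is orthogonal to $d_{2j}$, and hence to $q_{j+1}-q_{j-1}$, which is a non-zero multiple of $A\epsilon'(2\pi lj/m)$. So the trigonometric polynomial $\ip{q+A\epsilon(\theta)}{A\epsilon'(\theta)}$, of degree at most two, has $m\geq5$ zeros modulo $2\pi$. It must vanish identically, so $|q+A\epsilon(\theta)|$ is a constant $\tau$. It follows that $q=0$ and that $A/\tau$ is orthogonal.

Hence the $q_j$ are the vertices of a regular $m$-gon of radius $\tau$ centred at the origin, and the $d_j$ are the directions of its chords. If there is a further plane, with normal $(-q_\infty,1)$, then $q_\infty$ lies on every line through $q_j$ and $q_{j+m/2}=-q_j$, and so $q_\infty=0$. The result follows.
\end{proof}

\subsection{Proof of the Main Result}

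\begin{thm}\label{classification}
There is an integer $N$ such that every irreducible inscribable arrangement of $n\geq N$ planes is isometric to $\cP_m(\tau)$ or $\cP_m^+(\tau)$, where $\tau^2\cos\frac{2\pi}{m}<1$. For $n\geq N$ there is exactly one such combinatorial type if $n\not\equiv3\pmod 4$, and none otherwise.
\end{thm}
\begin{proof}
Set $N:=\max\{N(3),16\}$. By \ref{basic}\eqref{basic 1}, \ref{few double} and \ref{PT theorem}, such an arrangement has type $\cP_m$ or $\cP_m^+$ with $m\geq8$. The first statement now follows from \ref{rigidity} and \ref{obstructions}\eqref{obstructions 1}. The type $\cP_m$ has $2m$ planes, whilst $\cP_m^+$ has $2m+1\equiv1\pmod4$ planes. All of these types occur, by \ref{existence}\eqref{existence 1}.
\end{proof}

\begin{cor}\label{consequences}
With $N$ as above, the following statements hold.
\begin{enumerate}
\item The types $\cP_m$ for $m\geq5$, and $\cP_m^+$ for even $m\geq8$, are inscribable. None of them is the type of a restriction of a reflection arrangement.
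\item Every irreducible strongly inscribable arrangement of rank three has fewer than $N$ planes. In particular, there are only finitely many such combinatorial types.
\end{enumerate}
\end{cor}
\begin{proof}
By \ref{rigidity} and \ref{obstructions}\eqref{obstructions 2}, no arrangement of a type listed in (1) is strongly inscribable. Restrictions of reflection arrangements are strongly inscribable by \cite[1.3]{MS2}, so (1) follows from \ref{existence}\eqref{existence 1}. Part (2) follows from \ref{classification}.
\end{proof}

\begin{remark}
By \cite{CM}, every irreducible supersolvable simplicial arrangement of rank three has the intersection lattice of some $\cP_m$ or $\cP_m^+$. Thus \ref{existence}\eqref{existence 1} gives a converse to \ref{basic}\eqref{basic 1} for this class, with no restriction on the number of planes: each such lattice is realised by an inscribable arrangement.
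\end{remark}

\end{document}
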